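\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dt}{\Delta t}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weak order for a linear stochastic Volterra equation]{A short proof of weak convergence for a fully discrete linear stochastic Volterra equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weak error estimate of Kov\'acs and Printems for the equation
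$$
\dd X(t)+\Big(\int_0^t b(t-s)AX(s)\,\dd s\Big)\dd t=\dd W^Q(t),
$$
discretized by finite elements and by the implicit Euler convolution quadrature. The model kernel is $t^{\rho-2}$, $1<\rho<2$. If $A^{(\nu-1/\rho)/2}Q^{1/2}$ is Hilbert--Schmidt, $0\le\nu\le1/\rho$, and $\varphi$ has a Lipschitz derivative, we show that
$$
|\E\varphi(X_h^N)-\E\varphi(X(T))|\le C(\dt^{\rho\nu}+h^{2\nu}).
$$
This is their estimate without its logarithmic factor. The covariance of the scheme equals the semidiscrete covariance, averaged over a gamma distributed time, minus a nonnegative operator whose trace is a weighted sum of scalar variances. With this identity the proof needs no Kolmogorov equation, It\^o formula or Malliavin calculus, and no discrete smoothing estimate.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal O\subset\R^d$ be a bounded domain, smooth or convex polygonal, and let $A=-\Delta$ with Dirichlet boundary conditions on $H=L^2(\mathcal O)$. We fix $T>0$ and consider
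\begin{equation}\label{eq:sve}
\dd X(t)+\Big(\int_0^t b(t-s)AX(s)\,\dd s\Big)\dd t=\dd W^Q(t),\quad 0<t\le T;\qquad X(0)=X_0 .
\end{equation}
Here $W^Q$ is a Wiener process whose covariance $Q$ may be unbounded and need not commute with $A$. The initial value is $\mathcal F_0$-measurable, hence independent of $W^Q$. The main example of a kernel is $b(t)=t^{\rho-2}/\Gamma(\rho-1)$ with $1<\rho<2$.

For $0<h<1$, let $V_h\subset H_0^1(\mathcal O)$ be the usual space of continuous piecewise linear functions on a mesh of size $h$. Let $P_h$ be the orthogonal projection onto $V_h$, and define $A_h:V_h\to V_h$ by $(A_hu,v)=(\nabla u,\nabla v)$. Put $\dt=T/N$, $t_n=n\dt$ and $w^n=W^Q(t_n)-W^Q(t_{n-1})$. The scheme starts from $X_h^0=P_hX_0$ and reads
\begin{equation}\label{eq:scheme}
X_h^n-X_h^{n-1}+\dt\sum_{k=1}^n\omega_{n-k}A_hX_h^k=P_hw^n,
\qquad \sum_{k\ge0}\omega_k\zeta^k=\widehat b\Big(\frac{1-\zeta}{\dt}\Big),
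\end{equation}
where $\widehat b$ is the Laplace transform of $b$.

Suppose that $A^{(\nu-1/\rho)/2}Q^{1/2}$ is Hilbert--Schmidt for some $\nu\in[0,1/\rho]$. The main theorem of Kov\'acs and Printems \cite[Theorem 5.1]{KPweak} concerns $\varphi\in C^2(H,\R)$ with bounded second derivative. It states that, for $h^{2/\rho}+\dt<T$,
\begin{equation}\label{eq:KP}
|\E\varphi(X_h^N)-\E\varphi(X(T))|\le C\ln\Big(\frac{T}{h^{2/\rho}+\dt}\Big)(\dt^{\rho\nu}+h^{2\nu}).
\end{equation}
In Theorem \ref{thm:main} we prove this bound without the logarithm, for the same kernels, noises and initial data, and for all $\varphi$ with Lipschitz derivative. The two statements are compared in Remark \ref{rem:log}. In particular, trace class noise gives the order $\dt+h^2$.

The proof in \cite{KPweak} removes the drift and applies It\^o's formula to the solution of a Kolmogorov equation on $H$. It then needs smoothing and error bounds for the fully discrete solution operator at every time level. These are derived from \cite{KPstrong} and from the nonsmooth data estimates of Lubich, Sloan and Thom\'ee \cite{LST}. The method was carried over to L\'evy noise in \cite{KLS}. Andersson, Kov\'acs and Larsson \cite{AKL} treat semilinear equations by Malliavin duality in place of the Kolmogorov equation, and they quote the deterministic analysis from \cite{KPstrong,KPweak}.

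We argue differently. The stochastic parts of $X(T)$ and $X_h^N$ are Gaussian, so one Taylor expansion reduces the problem to comparing their covariances in the trace norm. Let $R_h(t)$ be the covariance of the spatially semidiscrete stochastic convolution and $R_h^N$ its fully discrete counterpart. The main observation is that
\begin{equation}\label{eq:idea}
\E R_h(\tau_N)-R_h^N\ge0,
\end{equation}
where $\tau_n$ is the $n$th arrival time of a Poisson process of rate $1/\dt$. The trace norm of this operator is therefore its trace, which can be computed one eigenfunction at a time, whatever $Q$ is. Only variances of scalar functions of $\tau_n$ appear. The remaining error $\E R_h(\tau_N)-R_h(T)$ is $O(\dt)$ because $\tau_N$ has mean $T$ and variance $T\dt$.

Several ingredients are borrowed. The formula for the discrete solution operator as a gamma average comes from Calvo, Cuesta and Palencia \cite{CCP}, and it is used in \cite{KPstrong,KPweak} for stability and smoothing. We know of no earlier use of \eqref{eq:idea} in this problem. Covariances of discretized equations without memory are estimated in the trace norm in \cite{KLP}. Lemma \ref{lem:gauss} is the Gaussian case of the comparison through a common convex majorant studied by Bo{\l}botowski and Bouchitt\'e \cite{BB} in $\R^d$; see also the Taylor argument in \cite{BHS}. In space we use the contour method of \cite{LST} and split the time integral as in \cite{KPweak}. We prove everything that we use from these papers.

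Section \ref{sec:pre} contains the assumptions and notation. Section \ref{sec:det} gives the deterministic estimates, all in continuous time. The Gaussian comparison and \eqref{eq:idea} are proved in Section \ref{sec:rep}, and the convergence theorem in Section \ref{sec:conv}.

\section{Preliminaries}\label{sec:pre}

We write $\|\cdot\|$ for the norm of $H$ and for the operator norm. The Hilbert--Schmidt and trace norms satisfy $\|L_1L_2\|_{\HS}\le\|L_1\|_{\HS}\|L_2\|$ and $\|L_1^*L_2\|_{\Tr}\le\|L_1\|_{\HS}\|L_2\|_{\HS}$. Constants $C,c>0$ may depend on $T$ and on the data, but not on $h$, $N$ or the variables $t,z,\lambda,\varepsilon$.

\begin{hypothesis}\label{hyp:1}
The kernel $0\ne b\in L^1_{loc}(\R_+)$ is nonnegative, its Laplace transform converges for $\Re z>0$, and
$$
\rho:=1+\tfrac2\pi\sup\{|\arg\widehat b(z)|:\Re z>0\}\in(1,2).
$$
\end{hypothesis}

\begin{hypothesis}\label{hyp:2}
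For some $\theta>\pi/2$, the function $\widehat b$ continues analytically to the sector $|\arg z|<\theta$, and there $|\widehat b(z)|+|z\,\widehat b'(z)|\le C|z|^{1-\rho}$.
\end{hypothesis}

In \cite{KPweak} the kernel is moreover $3$-monotone, which we do not need. About $V_h$ we use only the two standard facts
\begin{gather}
\|A^{-1}-A_h^{-1}P_h\|\le Ch^2,\label{eq:ell}\\
\|A^\gamma v\|\le\|A_h^\gamma v\|,\qquad v\in V_h,\quad 0\le\gamma\le\tfrac12.\label{eq:heinz}
\end{gather}
The first is the $L^2$ error bound for the Poisson problem \cite[Chapter 1]{Thomee}. It is the usual requirement on the meshes, and it enters \cite{KPweak} through \cite{LST}. The second is an equality for $\gamma=0$ and $\gamma=\frac12$, and follows in between by interpolation (the Heinz inequality).

For $\lambda>0$, let $s_\lambda\in C^1[0,\infty)$ solve the scalar problem
\begin{equation}\label{eq:scalar}
\dot s_\lambda(t)+\lambda\int_0^tb(t-r)s_\lambda(r)\,\dd r=0,\qquad s_\lambda(0)=1 .
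\end{equation}
Since $\Re\widehat b\ge0$, Plancherel's theorem shows that $b$ is of positive type: $\int_0^tf\,(b*f)\,\dd r\ge0$ for continuous real $f$. Multiplying \eqref{eq:scalar} by $s_\lambda$ and integrating, we get $|s_\lambda|\le1$. Thus $\widehat s_\lambda(z)=(z+\lambda\widehat b(z))^{-1}$ for $\Re z>0$.

Let $(\lambda_j,e_j)$ and $(\lambda_{h,j},e_{h,j})$ be the orthonormal eigenpairs of $A$ and $A_h$. The resolvent families are the self-adjoint contractions on $H$ given by
$$
S(t)x=\sum_js_{\lambda_j}(t)(x,e_j)e_j,\qquad S_h(t)x=\sum_js_{\lambda_{h,j}}(t)(x,e_{h,j})e_{h,j}.
$$
As in \cite{KPweak}, the solution of \eqref{eq:sve} is the one given by variation of constants:
\begin{equation}\label{eq:vcf}
X(T)=S(T)X_0+Z,\qquad Z=\int_0^TS(T-s)\,\dd W^Q(s).
\end{equation}

Finally, we fix $\nu\in[0,1/\rho]$, put $\beta=(1/\rho-\nu)/2\in[0,\frac12)$, and assume that
\begin{equation}\label{eq:noise}
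K:=\|A^{-\beta}Q^{1/2}\|_{\HS}<\infty .
\end{equation}
The adjoint $Q^{1/2}A^{-\beta}$ is then everywhere defined and has the same norm. Hence
\begin{equation}\label{eq:QL}
\|Q^{1/2}L\|_{\HS}\le K\|A^\beta L\|
\end{equation}
whenever $A^\beta L$ is bounded. Taking $L=A_h^{-\beta}P_h$ and using \eqref{eq:heinz}, we find $\sum_j\lambda_{h,j}^{-2\beta}\|Q^{1/2}e_{h,j}\|^2\le K^2$. Since $\min(\varepsilon,\lambda^{-1/\rho})\le\varepsilon^{\rho\nu}\lambda^{-2\beta}$, it follows that
\begin{equation}\label{eq:sum}
\sum_j\min\big(\varepsilon,\lambda_{h,j}^{-1/\rho}\big)\|Q^{1/2}e_{h,j}\|^2\le K^2\varepsilon^{\rho\nu},\qquad\varepsilon>0 .
\end{equation}
The same bound holds for $(\lambda_j,e_j)$, by taking $L=A^{-\beta}$. The assumptions of this section are in force from now on.

\section{Deterministic estimates}\label{sec:det}

Put $m(z)=z/\widehat b(z)$. We first check that the sector condition persists slightly beyond the imaginary axis. For the model kernel $m(z)=z^\rho$, and this is obvious. For lower bounds on $\widehat b$ derived from a sector condition, compare \cite{MP}.

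\begin{lemma}\label{lem:sector}
There is $\vartheta\in(\pi/2,2\pi/3]$ such that $m$ is analytic on the set $U=\{z:|z|\ge1/(16T),\ |\arg z|\le\vartheta\}$ and
$$
|m(z)|\le C|z|^\rho,\qquad |m(z)|+\lambda\le C|m(z)+\lambda|,\qquad z\in U,\ \lambda>0 .
$$
\end{lemma}

\begin{proof}
On the right half-plane $\Re\widehat b>0$, by the minimum principle. By Assumption \ref{hyp:1}, the harmonic function $u=\Re\big(\widehat b^{\,1/(\rho-1)}\big)$ is nonnegative there, and $u(1)>0$. Harnack's inequality gives $u(z)\ge u(1)\Re z/|1+z|^2$.

Let $\vartheta=\pi/2+\delta$ with $\delta>0$ small. Given $z\in U$, choose $z_0$ with $|z_0|=|z|$, $|\arg z_0|\le\pi/2-\delta$ and $|\arg z-\arg z_0|\le2\delta$. The bound on $u$ and Assumption \ref{hyp:2} give
$$
|\widehat b(z_0)|\ge c\,\delta^{\rho-1}|z|^{1-\rho},\qquad|\widehat b(z)-\widehat b(z_0)|\le C\delta|z|^{1-\rho},
$$
with $c,C$ independent of $\delta$. So $|\widehat b(z)/\widehat b(z_0)-1|\le C\delta^{2-\rho}$. As $\rho<2$, we can fix $\delta$ so small that $|\widehat b(z)|\ge\frac12|\widehat b(z_0)|$ and $|\arg m(z)|\le\rho\pi/2+\delta+C\delta^{2-\rho}<\pi$. These two inequalities imply the two claims.
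\end{proof}

\begin{proposition}\label{prop:det}
For $\lambda>0$, $0\le\gamma\le1$ and $k=0,1,2$ we have
\begin{gather}
|s_\lambda^{(k)}(t)|\le Ce^{t/(4T)}\,t^{-k}(\lambda t^\rho)^{-\gamma},\qquad t>0,\label{eq:point}\\
\int_0^\infty e^{-t/(2T)}s_\lambda(t)^2\,\dd t\le C\lambda^{-1/\rho},\qquad
\int_0^\infty e^{-t/(2T)}\,t\,\dot s_\lambda(t)^2\,\dd t\le C,\label{eq:square}\\
\|S(t)-S_h(t)\|\le Ch^2t^{-\rho},\qquad 0<t\le T.\label{eq:fem}
\end{gather}
\end{proposition}

\begin{proof}
Let $a=1/t+1/(8T)$, and let $\Lambda$ consist of the two rays $z=a+re^{\pm i\vartheta}$, $r\ge0$. On $\Lambda$ we have $(a+r)/2\le|z|\le a+r$, and $U$ contains $\Lambda$ and the region to its right. Rescaling $r$ by $t$ gives, for $0\le p\le4$,
\begin{equation}\label{eq:contour}
\begin{aligned}
\int_\Lambda|e^{zt}|\,|z|^{p-1}|\dd z|
&\le Ct^{-p}e^{t/(8T)}\int_0^\infty e^{r\cos\vartheta}\Big(1+\frac t{8T}+r\Big)^{p-1}\dd r\\
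&\le Ct^{-p}e^{t/(4T)}.
\end{aligned}
\end{equation}
By Lemma \ref{lem:sector}, the function $\widehat s_\lambda=z^{-1}m/(m+\lambda)$ is analytic on $U$ and bounded there by $C\lambda^{-\gamma}|z|^{\rho\gamma-1}$ for every $\gamma\in[0,1]$. We may therefore move the path in the Laplace inversion formula to $\Lambda$ and differentiate:
$$
s_\lambda^{(k)}(t)=\frac1{2\pi i}\int_\Lambda e^{zt}z^k\,\widehat s_\lambda(z)\,\dd z .
$$
Now \eqref{eq:contour} with $p=k+\rho\gamma$ gives \eqref{eq:point}.

By \eqref{eq:scalar} we also have $|\dot s_\lambda(t)|\le\lambda\int_0^tb\le e\lambda\widehat b(1/t)\le C\lambda t^{\rho-1}$. Thus, with $x=\lambda t^\rho$,
$$
|s_\lambda(t)|\le Ce^{t/(4T)}\min(1,1/x),\qquad t|\dot s_\lambda(t)|\le Ce^{t/(4T)}\min(x,1/x),
$$
and \eqref{eq:square} follows by changing variables from $t$ to $x$.

Finally, let $G=A^{-1}$ and $G_h=A_h^{-1}P_h$. Then $\widehat S=z^{-1}(I-(I+mG)^{-1})$, and likewise for $\widehat S_h$. Both inverses are uniformly bounded on $U$ by Lemma \ref{lem:sector}. Hence
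$$
\widehat S-\widehat S_h=z^{-1}m\,(I+mG_h)^{-1}(G-G_h)(I+mG)^{-1}
$$
has norm at most $Ch^2|z|^{\rho-1}$, by \eqref{eq:ell}. Inversion along $\Lambda$ and \eqref{eq:contour} give \eqref{eq:fem}.
\end{proof}

We record two consequences. By \eqref{eq:point} and \eqref{eq:heinz}, for $0\le\gamma\le\frac12$ and $k=0,1,2$,
\begin{equation}\label{eq:smooth}
\|A^\gamma S(t)\|+t^k\|A^\gamma S_h^{(k)}(t)\|\le Ce^{t/(4T)}t^{-\rho\gamma},\qquad t>0.
\end{equation}
Next put $F(t)=Q^{1/2}S(t)$ and $F_h(t)=Q^{1/2}S_h(t)$. If $0<\varepsilon\le T$, then $|s_\lambda|\le1$ and \eqref{eq:square} give $\int_0^\varepsilon s_\lambda^2\,\dd t\le C\min(\varepsilon,\lambda^{-1/\rho})$. Summing over the eigenfunctions with \eqref{eq:sum}, we obtain
\begin{equation}\label{eq:short}
\int_0^\varepsilon\big(\|F(t)\|_{\HS}^2+\|F_h(t)\|_{\HS}^2\big)\dd t\le C\varepsilon^{\rho\nu},\qquad0<\varepsilon\le T .
\end{equation}
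The case $\varepsilon=T$ shows that $Z$ in \eqref{eq:vcf} is a well-defined centered Gaussian variable in $H$.

\section{Error representation}\label{sec:rep}

The test function is handled by the following lemma.

\begin{lemma}\label{lem:gauss}
Let $Z_0,Z_1$ be centered Gaussian variables in $H$ with covariances $R_0,R_1$. If $D\varphi$ is Lipschitz with constant $\ell$, then
$$
|\E\varphi(x+Z_1)-\E\varphi(x+Z_0)|\le\tfrac\ell2\|R_1-R_0\|_{\Tr},\qquad x\in H.
$$
\end{lemma}

\begin{proof}
Split $R_1-R_0=D_0-D_1$ into its positive and negative parts, so that $\Tr D_0+\Tr D_1=\|R_1-R_0\|_{\Tr}$. Let $Y_i$ be centered Gaussian with covariance $D_i$ and independent of $Z_i$. Since $R_0+D_0=R_1+D_1$, the variables $Z_0+Y_0$ and $Z_1+Y_1$ have the same law. In the Taylor expansion of $\varphi(x+Z_i+Y_i)$ about $x+Z_i$ the linear term has mean zero, so
$$
|\E\varphi(x+Z_i+Y_i)-\E\varphi(x+Z_i)|\le\tfrac\ell2\E\|Y_i\|^2=\tfrac\ell2\Tr D_i,\qquad i=0,1.
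$$
The triangle inequality finishes the proof.
\end{proof}

Define
$$
R(t)=\int_0^tF(r)^*F(r)\,\dd r,\qquad R_h(t)=\int_0^tF_h(r)^*F_h(r)\,\dd r .
$$
The covariance of $Z$ is $R(T)$. To describe the covariance of the scheme, let $\tau_1<\tau_2<\cdots$ be the arrival times of an auxiliary Poisson process of rate $1/\dt$. Then $\tau_n$ has mean $t_n$ and density
$$
p_n(t)=\frac{t^{n-1}e^{-t/\dt}}{\dt^{\,n}(n-1)!},\qquad t>0 .
$$
The probability of exactly $n-1$ arrivals in $[0,t]$ is $\dt\,p_n(t)$, and $\E e^{\tau_N/(2T)}=(1-\frac1{2N})^{-N}\le2$. With Markov's inequality this gives
\begin{equation}\label{eq:poisson}
\dt\sum_{n=1}^Np_n(t)=\PP(\tau_N>t)\le2e^{-t/(2T)} .
\end{equation}

\begin{theorem}\label{thm:rep}
Let $B_n=\E S_h(\tau_n)$. Then $X_h^N=B_NX_0+Z_h^N$, where $Z_h^N$ is centered Gaussian and independent of $X_0$. Its covariance $R_h^N$ satisfies \eqref{eq:idea}, and
\begin{equation}\label{eq:rep}
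\|\E R_h(\tau_N)-R_h^N\|_{\Tr}=\sum_j\|Q^{1/2}e_{h,j}\|^2\;\dt\sum_{n=1}^N\Var s_{\lambda_{h,j}}(\tau_n).
\end{equation}
\end{theorem}

\begin{proof}
Fix an eigenpair $(\lambda,v)$ of $A_h$. Consider the formal power series $x(\zeta)=\sum_{n\ge1}(X_h^n,v)\zeta^n$ and $y(\zeta)=(X_0,v)\zeta+\sum_{n\ge1}(w^n,v)\zeta^n$. With $z=(1-\zeta)/\dt$, the scheme \eqref{eq:scheme} becomes $\dt\,(z+\lambda\widehat b(z))\,x(\zeta)=y(\zeta)$. For $|\zeta|<1$,
$$
\frac1{\dt\,(z+\lambda\widehat b(z))}=\frac1{\dt}\int_0^\infty e^{-t/\dt}e^{\zeta t/\dt}s_\lambda(t)\,\dd t=\sum_{n\ge1}\zeta^{n-1}\,\E s_\lambda(\tau_n).
$$
Comparing coefficients, we get $X_h^N=B_NX_0+Z_h^N$ with $Z_h^N=\sum_{n=1}^NB_nw^{N+1-n}$.

Write $\Phi_n=F_h(\tau_n)$, so that $Q^{1/2}B_n=\E\Phi_n$. By the independence of the increments $w^n$ and by \eqref{eq:poisson},
\begin{align*}
R_h^N&=\dt\sum_{n=1}^N(\E\Phi_n)^*(\E\Phi_n),\\
\E R_h(\tau_N)&=\int_0^\infty\PP(\tau_N>t)F_h(t)^*F_h(t)\,\dd t=\dt\sum_{n=1}^N\E(\Phi_n^*\Phi_n).
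\end{align*}
Therefore
$$
\E R_h(\tau_N)-R_h^N=\dt\sum_{n=1}^N\E\big[(\Phi_n-\E\Phi_n)^*(\Phi_n-\E\Phi_n)\big]\ge0 .
$$
The trace norm of this operator equals its trace. Since $\Phi_ne_{h,j}=s_{\lambda_{h,j}}(\tau_n)Q^{1/2}e_{h,j}$ and $\Phi_n=0$ on $V_h^\perp$, the trace is the right side of \eqref{eq:rep}.
\end{proof}

\section{The convergence result}\label{sec:conv}

We need a bound for the variance and one for the mean of a function of $\tau_n$. The first is the Poincar\'e inequality for the gamma law; see Cacoullos \cite{Cac} for inequalities of this type and the Cauchy--Schwarz argument. The second follows the classical probabilistic approach to exponential formulas \cite{Chung}.

\begin{lemma}\label{lem:gamma}
{\rm(i)} If $f\in C^1[0,\infty)$ is real and bounded, then
$$
\Var f(\tau_n)\le\dt\int_0^\infty t\,\dot f(t)^2p_n(t)\,\dd t .
$$
{\rm(ii)} Let $N\ge2$, and let $f$ be a $C^2$ function from $(0,\infty)$ to a finite dimensional normed space. If $\|\ddot f(t)\|\le Mt^{-p}e^{t/(2T)}$ for some $p\in[0,2]$, then $\|\E f(\tau_N)-f(T)\|\le CM\dt$, where $C$ depends only on $T$.
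\end{lemma}

\begin{proof}
(i) By the Cauchy--Schwarz inequality,
$$
\Var f(\tau_n)\le\E\big(f(\tau_n)-f(t_n)\big)^2\le\int_0^\infty(t-t_n)p_n(t)\int_{t_n}^t\dot f(r)^2\,\dd r\,\dd t .
$$
Insert $(t-t_n)p_n(t)=-\dt\,(tp_n(t))'$ and change the order of integration on each side of $t_n$.

(ii) Let $g(t)=T/t+e^{t/(2T)}$. Then $\|\ddot f\|\le CM\ddot g$, and Taylor's formula with integral remainder gives
$$
\|f(t)-f(T)-(t-T)\dot f(T)\|\le CM\big(g(t)-g(T)-(t-T)\dot g(T)\big).
$$
Put $t=\tau_N$ and take expectations. The linear terms vanish, and
$$
\E g(\tau_N)-g(T)=\frac1{N-1}+\Big(1-\frac1{2N}\Big)^{-N}-e^{1/2}\le\frac CN .
$$
Since $1/N=\dt/T$, this proves the claim.
\end{proof}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{hyp:1} and \ref{hyp:2} hold, and let $\|A^{(\nu-1/\rho)/2}Q^{1/2}\|_{\HS}<\infty$ for some $0\le\nu\le1/\rho$. Let $\varphi:H\to\R$ have a Lipschitz Fr\'echet derivative. Suppose either that $X_0\in L^2(\Omega,H)$, or that $X_0\in L^1(\Omega,H)$ and $D\varphi$ is bounded. Then there is a constant $C$ such that, for all $0<h<1$ and $N\ge2$,
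\begin{equation}\label{eq:main}
|\E\varphi(X_h^N)-\E\varphi(X(T))|\le C(\dt^{\rho\nu}+h^{2\nu}).
\end{equation}
\end{theorem}

\begin{proof}
We begin with the error of the covariance in time. Bound $\Var s_\lambda(\tau_n)$ once by $\E s_\lambda(\tau_n)^2$ and once by Lemma \ref{lem:gamma}\,(i). Summing over $n$ with \eqref{eq:poisson} and using \eqref{eq:square}, we get
\begin{align*}
\dt\sum_{n=1}^N\Var s_\lambda(\tau_n)
&\le2\min\Big(\int_0^\infty e^{-t/(2T)}s_\lambda^2\,\dd t,\ \dt\int_0^\infty e^{-t/(2T)}t\,\dot s_\lambda^2\,\dd t\Big)\\
&\le C\min(\lambda^{-1/\rho},\dt).
\end{align*}
Hence, by \eqref{eq:rep} and \eqref{eq:sum},
\begin{equation}\label{eq:e1}
\|\E R_h(\tau_N)-R_h^N\|_{\Tr}\le C\dt^{\rho\nu}.
\end{equation}
Moreover, \eqref{eq:QL} and \eqref{eq:smooth} give $\|\ddot S_h(t)\|\le Ct^{-2}e^{t/(2T)}$ and
$$
\|\ddot R_h(t)\|_{\Tr}\le2\|F_h(t)\|_{\HS}\|\dot F_h(t)\|_{\HS}\le Ct^{-1-2\rho\beta}e^{t/(2T)},
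$$
where $1+2\rho\beta\le2$. So Lemma \ref{lem:gamma}\,(ii) yields
\begin{equation}\label{eq:e2}
\|\E R_h(\tau_N)-R_h(T)\|_{\Tr}+\|B_N-S_h(T)\|\le C\dt .
\end{equation}

Next we estimate the error of the covariance in space. H\"older's inequality gives $\|A^\beta v\|\le\|v\|^{1-2\beta}\|A^{1/2}v\|^{2\beta}$. Together with \eqref{eq:QL}, \eqref{eq:fem} and \eqref{eq:smooth}, this shows that, for $0<t\le T$,
\begin{align*}
\|F^*F-F_h^*F_h\|_{\Tr}&\le\big(\|F\|_{\HS}+\|F_h\|_{\HS}\big)\|F-F_h\|_{\HS}\\
&\le Ct^{-\rho\beta}\,(h^2t^{-\rho})^{1-2\beta}\,(t^{-\rho/2})^{2\beta}=Ch^{2-4\beta}t^{-\rho}.
\end{align*}
We use this bound for $t>h^{2/\rho}$, and \eqref{eq:short} on the rest of $(0,T)$. Since $\rho>1$ and $2/\rho-4\beta=2\nu$,
\begin{equation}\label{eq:e3}
\|R(T)-R_h(T)\|_{\Tr}\le Ch^{2\nu}+Ch^{2-4\beta}\int_{h^{2/\rho}}^\infty t^{-\rho}\,\dd t\le Ch^{2\nu}.
\end{equation}

It remains to insert the test function. It grows at most quadratically, and at most linearly if $D\varphi$ is bounded, so all expectations below are finite. Condition on $X_0$ and apply Lemma \ref{lem:gauss} with $x=B_NX_0$. By \eqref{eq:e1}--\eqref{eq:e3},
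$$
|\E\varphi(X_h^N)-\E\varphi(B_NX_0+Z)|\le C\|R_h^N-R(T)\|_{\Tr}\le C(\dt^{\rho\nu}+h^{2\nu}).
$$
As $B_N$ and $S(T)$ are contractions, the mean value theorem gives
$$
|\E\varphi(B_NX_0+Z)-\E\varphi(X(T))|\le\|B_N-S(T)\|\;\E\Big(\|X_0\|\sup_{\|y\|\le\|X_0\|+\|Z\|}\|D\varphi(y)\|\Big).
$$
The last expectation is finite under either hypothesis on $X_0$. Finally, $\|B_N-S(T)\|\le C(\dt+h^2)$ by \eqref{eq:e2} and \eqref{eq:fem}. Since $\nu\le\rho\nu\le1$, this proves \eqref{eq:main}.
\end{proof}

\begin{remark}\label{rem:log}
The hypotheses of \cite[Theorem 5.1]{KPweak} imply those of Theorem \ref{thm:main}. Indeed, a bounded second derivative makes $D\varphi$ Lipschitz, and $h^{2/\rho}+\dt<T$ forces $N\ge2$. So \eqref{eq:main} gives \eqref{eq:KP} on the whole range with $1+\ln$ in place of $\ln$. It gives \eqref{eq:KP} as printed whenever $h^{2/\rho}+\dt\le\kappa T$ for a fixed $\kappa<1$.

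One of these two readings of \eqref{eq:KP} is necessary, because its right side tends to zero as $h^{2/\rho}+\dt\uparrow T$ while the error need not. For example, take $\mathcal O=(0,1)$, $Q=0$, $X_0=e_1$, $N=2$ and $\varphi(x)=\|x-S(T)e_1\|^2$, with $T<2$ so small that $s_{\lambda_1}(T)\ne0$. The function $X_h^N$ is affine on an interval of length $h$, whereas $S(T)e_1$ is a nonzero multiple of $\sin\pi x$. Hence the error stays bounded away from zero as $h^{2/\rho}\uparrow T/2$.
\end{remark}

\end{document}
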